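\documentclass[final,11pt,onecolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mbox{E}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{On the Degrees of Freedom Region of MISO Networks without CSIT under Non-Isotropic Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study 2-user multiple-input-single-output (MISO) networks with perfect channel state information at the receivers, no channel state information at the transmitter(s), and fading that is not isotropic. The degrees of freedom (DoF) are known to collapse to one when the channel is drawn afresh from a bounded density, and to survive when it has finitely many states. We show that they can survive continuous uncertainty. Suppose that only the magnitudes of the channel coefficients are known, and that the phases are independent and uniform. Then the broadcast and interference channels have at least $5/4$ DoF, even if the phases change at every channel use. When the coherence time is a multiple of three we find the exact DoF region, whose sum is $4/3$. We then consider arbitrary fading distributions and attach to each user an algebraic invariant $e_k$ of its distribution. For two transmit antennas and distributions in general position, we characterize the region achievable by linear schemes with long coherence time. Its sum is $1+1/(e_1+e_2-1)$. For any number of antennas, we determine when linear schemes avoid the collapse.
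\end{abstract}

\section{Introduction}
Multiple antennas allow a transmitter to serve several users at once, and the size of this gain at high signal-to-noise ratio is measured by the degrees of freedom (DoF). A point-to-point link keeps its DoF without channel state information at the transmitter (CSIT) \cite{Telatar}, but a network may not. A broadcast channel with two transmit antennas and two single-antenna receivers has $2$ DoF with perfect CSIT \cite{Caire_Shamai}, and only $1$ with no CSIT and isotropic fading \cite{Jafar_Goldsmith}. Huang, Jafar, Shamai and Vishwanath \cite{HJSV} extended this conclusion to arbitrary numbers of antennas under Rayleigh fading, as did \cite{Vaze_Varanasi}. The case of the 2-user interference channel left open there was closed by Zhu and Guo \cite{Zhu_Guo}, who showed that interference alignment does not help under isotropic fading.

Reference \cite{HJSV} also points to a harder question: what happens when the fading is not isotropic and the channel ranges over a continuous space? Two extremes are now understood. If each user has finitely many generic channel states, the two-antenna broadcast channel has $4/3$ DoF \cite{GJW,Maddah-Ali}, which meets the outer bound of \cite{WSK}. If the channel is drawn afresh at every channel use from a bounded density, it has $1$ DoF. This was conjectured by Lapidoth, Shamai and Wigger \cite{LSW}, who proved the upper bound $4/3$, and established by Davoodi and Jafar \cite{Davoodi_Jafar}. Blind interference alignment \cite{Jafar_BIA,WGJ} avoids the collapse, but it needs the users' channels to follow different patterns in time. These results suggest that, when all channels vary together and no direction can be zero forced, continuous uncertainty destroys the multiplexing gain.

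In this paper, we first show that this is false for a classical model, in which the magnitudes of the channel coefficients are known and their phases are independent and uniform. The DoF do not collapse for any coherence time. When the coherence time is a multiple of three, we characterize the DoF region of the broadcast channel and of the interference channel, and the value $4/3$ is attained. The same holds for Rayleigh fading if the magnitudes alone are fed back. We then explain the phenomenon for arbitrary fading distributions. What a linear scheme can exploit is a polynomial equation satisfied by the real and imaginary parts of the channel. With two transmit antennas, the lowest degree of such an equation, relative to its order of vanishing, determines the linear DoF region. Perfect CSIT, finitely many states, phase fading and fading with a density are all special cases of one formula.

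The closest earlier result is that of Gou, Jafar and Wang \cite{GJW}. For three complex states per user, they reach $4/3$ DoF with a linear scheme based on asymmetric complex signaling \cite{CJW}. Our starting point is that such an alignment can be made to hold on an entire circle of states. Our three-slot example has the layout of the schemes in \cite{MAT,Jafar_BIA} and uses a variant of Alamouti's code \cite{Alamouti}. The use of a common symbol across two slots follows \cite{Tandon}, and the converse technique of duplicating a receiver follows \cite{WSK}.

Section \ref{sec:model} gives the models with unknown phases, Section \ref{sec:rslts} states the results for them, and Section \ref{sec:prf} contains the proofs. Section \ref{sec:gen} treats arbitrary fading distributions. Section \ref{sec:sum} is a summary.

As for notation, $\ii=\sqrt{-1}$, a bar denotes complex conjugation, and $k'$ denotes the user other than $k$. The \emph{real rank} of a map is its rank as a linear map between real vector spaces. We abbreviate ``almost surely'' to a.s.

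\section{System Model}
\label{sec:model}
\subsection{2-User MISO Broadcast Channel}
\label{sec:bcmodel}
The transmitter has $M$ antennas and each receiver has one. At channel use $t$, receiver $k\in\{1,2\}$ observes
\begin{equation}
Y^{[k]}(t)={\bf H}^{[k]}(t){\bf X}(t)+Z^{[k]}(t),\qquad
{\bf H}^{[k]}=\left(a_{k1}e^{\ii\theta_{k1}},\ldots,a_{kM}e^{\ii\theta_{kM}}\right),
\label{eq:bc}
\end{equation}
where the noise samples are independent and identically distributed (i.i.d.) circularly symmetric complex Gaussian variables of unit variance. The average of $\E\|{\bf X}(t)\|^2$ over a codeword is at most $P$. All channels are constant during common blocks of $T\geq1$ channel uses and i.i.d.\ across blocks.

The magnitudes $a_{km}$ are positive and satisfy $\E|\log a_{km}|<\infty$. We write ${\bf a}_k=(a_{k1},\ldots,a_{kM})$. The phases $\theta_{km}$ are i.i.d., uniform on $[0,2\pi)$, and independent of the magnitudes. The receivers know the channels perfectly. The transmitter knows the magnitudes of the current block and nothing about the phases. Two cases are of particular interest.
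\begin{itemize}
\item \emph{Phase fading with no CSIT.} The magnitudes are constants, so the transmitter knows only the channel distribution. This describes, for example, line-of-sight links from antennas whose oscillators are not synchronized.
\item \emph{Rayleigh fading with magnitude feedback.} The coefficients are i.i.d.\ circularly symmetric complex Gaussian, and only their absolute values are fed back.
\end{itemize}

Independent messages $W_1,W_2$ are sent to receivers $1,2$, and the capacity region $C(P)$ is defined as usual. The DoF region ${\bf D}$ is the closure of the set of $(d_1,d_2)\in\R_+^2$ for which some $(R_1(P),R_2(P))\in C(P)$ satisfy $\liminf_{P\to\infty}R_k(P)/\log P\geq d_k$ for $k=1,2$.

\subsection{2-User MISO Interference Channel}
\label{sec:icmodel}
Transmitter $j$ has $M_j$ antennas and power $P$, and knows only the message $W_j$. Receiver $k$ observes
\begin{equation}
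Y^{[k]}(t)={\bf H}^{[k1]}(t){\bf X}^{[1]}(t)+{\bf H}^{[k2]}(t){\bf X}^{[2]}(t)+Z^{[k]}(t).
\end{equation}
We denote the vector of magnitudes of ${\bf H}^{[kj]}$ by ${\bf a}^{[kj]}$. The remaining assumptions and definitions are those of Section \ref{sec:bcmodel}.

\section{Main Results}
\label{sec:rslts}
Our results are expressed through the regions
\begin{eqnarray}
{\bf D}_{TD}&=&\left\{(d_1,d_2)\in\R_+^2:\ d_1+d_2\leq1\right\},\\
{\bf D}_{out}&=&\left\{(d_1,d_2)\in\R_+^2:\ 2d_1+d_2\leq2,\ \ d_1+2d_2\leq2\right\},\\
{\bf D}_{in}(T)&=&\left\{(d_1,d_2)\in{\bf D}_{out}:\ d_1+d_2\leq1+\frac{\lfloor4T/3\rfloor}{4T}\right\}.
\end{eqnarray}
The first is achieved by time division. The second has the vertex $(2/3,2/3)$, and it equals ${\bf D}_{in}(T)$ whenever $T$ is a multiple of three.

\subsection{2-User MISO Broadcast Channel}
\begin{theorem}
\label{thm:bc}
Consider the broadcast channel of Section \ref{sec:bcmodel}. If ${\bf a}_1$ and ${\bf a}_2$ are a.s.\ not proportional, then for every $T\geq1$,
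\begin{equation}
{\bf D}_{in}(T)\subseteq{\bf D}\subseteq{\bf D}_{out}.
\label{eq:main}
\end{equation}
In particular, ${\bf D}={\bf D}_{out}$ when $T$ is a multiple of three. If ${\bf a}_1$ and ${\bf a}_2$ are a.s.\ proportional, then ${\bf D}={\bf D}_{TD}$.
\end{theorem}

{\it Remark 1:} In the first case the sum DoF are at least $5/4$ for every $T$. This includes phase fading with $T=1$. There the coefficients are independent, zero mean, circularly symmetric and i.i.d.\ in time, and there is no CSIT.

{\it Remark 2:} Under Rayleigh fading with $M\geq2$ and $T$ a multiple of three, the sum DoF are $1$ with no CSIT, exactly $4/3$ with the magnitudes, and $2$ with magnitudes and phases.

{\it Remark 3:} There is no conflict with \cite{Davoodi_Jafar}, because a coefficient of known magnitude has no density in the complex plane. Theorem \ref{thm:bc} shows that a bounded density for the phases alone does not force a collapse. The gain relies on exact knowledge of the magnitudes: for $T=1$, adding an unknown Gaussian component of fixed variance to every coefficient restores the collapse by \cite{Davoodi_Jafar}.

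\subsection{2-User MISO Interference Channel}
\begin{theorem}
\label{thm:ic}
Consider the interference channel of Section \ref{sec:icmodel}. If, for both $j=1$ and $j=2$, the vectors ${\bf a}^{[1j]}$ and ${\bf a}^{[2j]}$ are a.s.\ not proportional, then (\ref{eq:main}) holds for every $T\geq1$, and ${\bf D}={\bf D}_{out}$ when $T$ is a multiple of three. If these vectors are a.s.\ proportional for at least one $j$, then ${\bf D}={\bf D}_{TD}$.
\end{theorem}

Table \ref{tbl:sum} lists the sum DoF in the non-proportional case.

\begin{table}[hbt]
\begin{center}
\caption{Sum DoF with known magnitudes and unknown phases.}\label{tbl:sum}
\begin{tabular}{|c|c|c|}
\hline
Coherence Time & Achievable & Upper Bound\\
\hline
$T=1,2$ & $5/4$ & $4/3$\\
\hline
$T$ a multiple of $3$ & $4/3$ & $4/3$\\
\hline
any $T$ & at least $4/3-1/(6T)$ & $4/3$\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Interference Alignment with No Phase Knowledge}
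\label{sec:ia}
We illustrate the alignment on the broadcast channel with $M=2$ and constant magnitudes. Let $\rho_k=a_{k2}/a_{k1}$, and suppose that $\rho_1\neq\rho_2$.

\subsubsection{A Three-Slot Example}
For ${\bf x}=(x_1,x_2)^{\mathsf T}$, define $\sigma_k({\bf x})=(\rho_k\bar x_2,\ \bar x_1/\rho_k)^{\mathsf T}$. Direct substitution gives
\begin{equation}
{\bf H}^{[k]}\sigma_k({\bf x})=e^{\ii(\theta_{k1}+\theta_{k2})}\,\overline{{\bf H}^{[k]}{\bf x}}.
\label{eq:conj}
\end{equation}
Thus the transmitter can make receiver $k$ hear the conjugate of an earlier signal, up to a rotation, without knowing what that receiver heard.

Let ${\bf u},{\bf v}\in\C^2$ carry the symbols of users $1,2$. In three slots of one block, send
\begin{equation}
{\bf X}(1)={\bf u},\qquad{\bf X}(2)={\bf v},\qquad{\bf X}(3)=\sigma_2({\bf u})+\sigma_1({\bf v}).
\end{equation}
By (\ref{eq:conj}), receiver 1 can use $Y^{[1]}(2)$ to cancel ${\bf v}$ from $Y^{[1]}(3)$. It conjugates the result. Writing ${\bf H}^{[1]}=(h_1,h_2)$, it now has a noisy version of
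\begin{equation}
\begin{bmatrix}h_1&h_2\\ \bar h_2/\rho_2&\rho_2\bar h_1\end{bmatrix}{\bf u}.
\end{equation}
The determinant is $a_{11}^2(\rho_2^2-\rho_1^2)/\rho_2$, which is nonzero and does not depend on the phases. Receiver 2 proceeds symmetrically, so four symbols are delivered in three slots.

The scheme works for every value of the phases, and gives each user the rate $\frac23\log P-O(1)$. The outer bound (\ref{eq:final}) below also has an $O(1)$ remainder. Hence, for constant magnitudes and $T$ a multiple of three, the capacity region is within a constant gap of ${\bf D}_{out}\log P$.

\subsubsection{An Example with No Coherence}
For $u\in\C$, define $c_k(u)=(a_{k2}u,\ a_{k1}\bar u)^{\mathsf T}$. Then
\begin{equation}
{\bf H}^{[k]}c_k(u)=2a_{k1}a_{k2}\,e^{\ii(\theta_{k1}+\theta_{k2})/2}\,\mbox{Re}\left(e^{\ii(\theta_{k1}-\theta_{k2})/2}u\right).
\label{eq:line}
\end{equation}
At receiver $k$, the two real dimensions of $u$ therefore align on one real line, whatever the phases are. Receiver $k'$ sees $\alpha u+\beta\bar u$ with $|\alpha|\neq|\beta|$, which determines $u$.

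Now let $T=1$. Send $c_1(v)$ in one slot and $c_2(u)$ in the next, and add the same real symbol $w$ on the first antenna in both slots. In the first slot receiver 1 a.s.\ separates $w$ from the aligned interference. It then removes $w$ from the second slot and recovers $u$. Receiver 2 recovers $w$ and $v$ in the opposite order. Five real symbols in two slots give $5/4$ DoF.

\subsubsection{The Case that Remains Open}
We do not determine the sum DoF when $T$ is not a multiple of three, and Table \ref{tbl:sum} shows the gap. Part of the boundary is known for every $T$. For example, when $T=1$ the segments from $(1,0)$ to $(3/4,1/2)$ and from $(0,1)$ to $(1/2,3/4)$ lie on both bounds in (\ref{eq:main}).

\section{Proof}
\label{sec:prf}
We begin with a lemma that turns one-sided alignment into a scheme for both users. An \emph{$(n,r)$-code for user $k$} is a real-linear map $C:\R^n\to\C^{M\times L}$, for some $L$, such that a.s.
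\begin{itemize}
\item the map ${\bf u}\mapsto{\bf H}^{[k]}C({\bf u})$ is injective, and
\item the map ${\bf u}\mapsto{\bf H}^{[k']}C({\bf u})$ has real rank at most $r$.
\end{itemize}
The code may depend on whatever the transmitter knows. The length $L$ need not be related to $T$. Placing $s$ copies of an $(n,r)$-code side by side, with separate symbols, gives an $(sn,sr)$-code.

\begin{lemma}
\label{lem:mix}
Let $C_k$ be an $(n_k,r_k)$-code of length $L_k$ for user $k$, $k=1,2$. Suppose that $n_1+r_2\leq2T$ and $n_2+r_1\leq2T$. Then there are fixed matrices ${\bf G}_k\in\C^{L_k\times T}$ with the following property. If $C_1({\bf u}_1){\bf G}_1+C_2({\bf u}_2){\bf G}_2$ is sent in one block, then a.s.\ the noiseless output of receiver $k$ determines ${\bf u}_k$, and it ranges over a real subspace of dimension at most $n_k+r_{k'}$.
\end{lemma}
\begin{IEEEproof}
Fix a channel for which both codes have the stated properties. Let ${\bf G}$ be ${\bf G}_1$ stacked on ${\bf G}_2$. The output of receiver $k$ is ${\bf wG}$, where
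\[
{\bf w}=\left({\bf H}^{[k]}C_1({\bf u}_1),\ {\bf H}^{[k]}C_2({\bf u}_2)\right).
\]
The vector ${\bf w}$ determines ${\bf u}_k$, and ranges over a real subspace ${\cal W}\subseteq\C^{L_1+L_2}$ of dimension at most $n_k+r_{k'}\leq2T$. It suffices to make ${\bf G}$ injective on ${\cal W}$.

Let ${\bf w}_1,\ldots,{\bf w}_p$ be a complex basis of ${\cal W}\cap\ii{\cal W}$, and let ${\bf v}_1,\ldots,{\bf v}_q$ be a real basis of a complement of this space in ${\cal W}$. These $p+q$ vectors are independent over $\C$. Indeed, suppose that $\sum_l(\alpha_l+\ii\beta_l){\bf v}_l\in{\cal W}\cap\ii{\cal W}$ with real $\alpha_l,\beta_l$. Then $\sum_l\beta_l{\bf v}_l\in{\cal W}\cap\ii{\cal W}$, so all $\beta_l$ vanish, and then so do all $\alpha_l$.

Since $2p+q\leq2T$, we have $p+\lceil q/2\rceil\leq T$. Let ${\bf e}_l$ be the unit vectors of $\C^T$. There is a complex-linear map with
\[
{\bf w}_l\mapsto{\bf e}_l,\qquad{\bf v}_{2l-1}\mapsto{\bf e}_{p+l},\qquad{\bf v}_{2l}\mapsto\ii{\bf e}_{p+l},
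\]
and it is injective on ${\cal W}$. Injectivity is the non-vanishing of a polynomial in the real and imaginary parts of ${\bf G}$, so it holds for almost every ${\bf G}$. By Fubini's theorem, one ${\bf G}$ works a.s.\ at both receivers.
\end{IEEEproof}

We pass from ranks to DoF in the standard way. Let ${\bf y}=A{\bf u}+B{\bf v}+{\bf z}$, where $A,B$ are real-linear, ${\bf z}$ is the noise, and ${\bf u},{\bf v}$ are independent white Gaussian vectors with variance proportional to $P$. For fixed $A,B$,
\begin{equation}
\lim_{P\to\infty}\frac{I({\bf u};{\bf y})}{\log P}=\frac{\mbox{rank}\,[A\ B]-\mbox{rank}\,B}{2},
\label{eq:rank}
\end{equation}
with real ranks. Suppose that $A,B$ are random and known at the receiver. Since mutual information is nonnegative, Fatou's lemma shows that the expectation of the right side of (\ref{eq:rank}) is an achievable prelog.

\subsection{Proof of Theorem \ref{thm:bc}}
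\subsubsection{Achievability}
The region ${\bf D}_{TD}$ is always achievable. Suppose that ${\bf a}_1$ and ${\bf a}_2$ are a.s.\ not proportional. In each block, choose two antennas on which they are not proportional. On these antennas use the map $c_{k'}$ of Section \ref{sec:ia}, normalized so that $\|c_{k'}(u)\|=|u|$. By (\ref{eq:line}), this is a $(2,1)$-code for user $k$.

Let $s=\lfloor4T/3\rfloor$. In odd blocks, give $\lceil s/2\rceil$ copies of the code to user 1 and $\lfloor s/2\rfloor$ copies to user 2. In even blocks, exchange these numbers. Lemma \ref{lem:mix} applies, because
\[
2\lceil s/2\rceil+\lfloor s/2\rfloor=\lceil3s/2\rceil\leq2T.
\]
We call these signals private. In every slot, add a complex \emph{common} symbol on the first antenna. The two private streams and the common stream use independent Gaussian codebooks, with powers equal to a sufficiently small constant multiple of $P$.

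Treat two consecutive blocks as one channel use. Each receiver has $4T$ real dimensions. The common signal spans all of them, while the private signals span at most $2s+s$. By (\ref{eq:rank}), both receivers can decode a common message with $1-3s/(4T)$ DoF by treating the private signals as noise. After removing it, receiver $k$ obtains its own $2s$ real symbols by Lemma \ref{lem:mix}, which gives $s/(2T)$ DoF.

Assigning the common message to either user achieves
\begin{equation}
\left(1-\frac{s}{4T},\ \frac{s}{2T}\right)\quad\mbox{and}\quad\left(\frac{s}{2T},\ 1-\frac{s}{4T}\right).
\end{equation}
Together with $(0,0)$, $(1,0)$ and $(0,1)$, these are the vertices of ${\bf D}_{in}(T)$.

\subsubsection{Converse}
We allow the transmitter to know the magnitudes of all blocks in advance. The idea is to write the channel of user 2 as a combination of two channels, each distributed like that of user 1. In each block, define
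\begin{equation}
\kappa=\max_m\frac{a_{2m}}{a_{1m}},\qquad\psi_m=\arccos\frac{a_{2m}}{\kappa a_{1m}},\qquad{\bf H}^{\pm}=\left(a_{1m}e^{\ii(\theta_{2m}\pm\psi_m)}\right)_{m=1}^M.
\end{equation}
The phases $\theta_{2m}$ are i.i.d.\ uniform and independent of the magnitudes. Hence, given the magnitudes, each of ${\bf H}^+$ and ${\bf H}^-$ has the distribution of ${\bf H}^{[1]}$. Moreover,
\begin{equation}
{\bf H}^{[2]}=\frac{\kappa}{2}\left({\bf H}^++{\bf H}^-\right).
\label{eq:split}
\end{equation}

Introduce two virtual receivers $Y^\pm={\bf H}^\pm{\bf X}+Z^\pm$ with independent unit noises. Consider a code with $n$ channel uses. Boldface ${\bf Y}$ denotes a sequence of $n$ outputs, and ${\bf S}$ denotes all magnitudes together with all phases of user 2. Each virtual receiver can decode $W_1$ as reliably as receiver 1 can. Fano's inequality gives
\begin{equation}
n(R_1-\epsilon_n)\leq I(W_1;{\bf Y}^{\pm}|{\bf S})
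\label{eq:R1}
\end{equation}
for either sign. For user 2,
\begin{eqnarray}
n(R_2-\epsilon_n)&\leq&I(W_2;{\bf Y}^{[2]}|W_1,{\bf S})\nonumber\\
&\leq&I(W_2;{\bf Y}^+,{\bf Y}^-|W_1,{\bf S})+I(W_2;{\bf Y}^{[2]}|{\bf Y}^+,{\bf Y}^-,W_1,{\bf S})\nonumber\\
&\stackrel{(a)}{\leq}&I(W_2;{\bf Y}^+,{\bf Y}^-|W_1,{\bf S})+n\E\log(1+\kappa^2/2)\nonumber\\
&\stackrel{(b)}{\leq}&I(W_2;{\bf Y}^+|W_1,{\bf S})+I(W_2;{\bf Y}^-|W_1,{\bf S})+n\E\log(1+\kappa^2/2).
\label{eq:R2}
\end{eqnarray}
Step $(a)$ holds because, by (\ref{eq:split}), $Y^{[2]}-\frac\kappa2(Y^++Y^-)$ is pure noise of variance $1+\kappa^2/2$. Step $(b)$ holds because ${\bf Y}^+$ and ${\bf Y}^-$ are independent given $(W_1,W_2,{\bf S})$.

Next, the Gaussian bound on entropy gives
\begin{eqnarray}
I(W_1,W_2;{\bf Y}^\pm|{\bf S})&\leq&\sum_{t=1}^n\E\log\left(1+\|{\bf a}_1(t)\|^2\,\E\left[\|{\bf X}(t)\|^2\,\big|\,{\bf S}\right]\right)\nonumber\\
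&\leq&n\log(1+P)+n\E\log(1+\|{\bf a}_1\|^2),
\label{eq:p2p}
\end{eqnarray}
where we used $1+xy\leq(1+x)(1+y)$ and Jensen's inequality. Add both versions of (\ref{eq:R1}) to (\ref{eq:R2}), apply (\ref{eq:p2p}), and let $n\to\infty$. We obtain
\begin{equation}
2R_1+R_2\leq2\log(1+P)+2\E\log(1+\|{\bf a}_1\|^2)+\E\log(1+\kappa^2/2).
\label{eq:final}
\end{equation}
Both expectations are finite, so $2d_1+d_2\leq2$. Exchanging the users gives the other inequality of ${\bf D}_{out}$.

If ${\bf a}_1$ and ${\bf a}_2$ are proportional, then ${\bf H}^{[2]}=\kappa{\bf H}^+$ and one virtual receiver suffices. In place of (\ref{eq:R2}) we have
\begin{equation}
n(R_2-\epsilon_n)\leq I(W_2;{\bf Y}^+|W_1,{\bf S})+n\E\log(1+\kappa^2).
\label{eq:prop}
\end{equation}
Together with (\ref{eq:R1}) and (\ref{eq:p2p}), this gives $d_1+d_2\leq1$.

\subsection{Proof of Theorem \ref{thm:ic}}
Letting the transmitters cooperate yields a broadcast channel with $M_1+M_2$ antennas. The converse above then gives ${\bf D}\subseteq{\bf D}_{out}$. The achievable scheme needs no cooperation. The code of user $k$ uses two antennas of transmitter $k$ on which ${\bf a}^{[1k]}$ and ${\bf a}^{[2k]}$ are not proportional, and the common stream is sent by the transmitter to which it is assigned.

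For the last claim, suppose without loss of generality that ${\bf a}^{[22]}=\kappa{\bf a}^{[12]}$. The capacity region depends only on the marginal law at each receiver, so we may take ${\bf H}^{[22]}=\kappa{\bf H}^{[12]}$. Let ${\bf S}$ consist of all channels. Given $(W_1,{\bf S})$, the signal of transmitter 1 is known. After it is removed from both outputs, $Y^{[2]}-\kappa Y^{[1]}$ is pure noise. Therefore (\ref{eq:prop}) holds with ${\bf Y}^{[1]}$ in place of ${\bf Y}^+$, and $d_1+d_2\leq1$ follows as before.

\section{Linear DoF Region for Arbitrary Fading Distributions}
\label{sec:gen}
\subsection{Models}
Consider the block fading broadcast channel of Section \ref{sec:bcmodel}, but let ${\bf H}^{[k]}$ have an \emph{arbitrary} distribution $\mu_k$ on $\C^M\setminus\{0\}$. The transmitter knows only $\mu_1$ and $\mu_2$.

A \emph{linear scheme} over $b$ blocks sends $V_1{\bf u}_1+V_2{\bf u}_2$, where ${\bf u}_k\in\R^{n_k}$ and each $V_k:\R^{n_k}\to\C^{M\times bT}$ is a fixed real-linear map. We require that the noiseless output of receiver $k$ a.s.\ determines ${\bf u}_k$. By (\ref{eq:rank}), the scheme achieves $d_k=n_k/(2bT)$. Let ${\bf D}_{lin}$ be the closure of the set of such pairs, over all $b$ and all coherence times $T$.

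A \emph{biform} is a polynomial $f({\bf h},{\bf g})$ on $\C^M\times\C^M$ that is homogeneous in ${\bf h}$ and homogeneous in ${\bf g}$. Its two degrees form its bidegree, and their sum is $\deg f$. The \emph{order} of $f$ at a channel ${\bf h}$ is its order of vanishing at the point $({\bf h},\bar{\bf h})$. We define the \emph{uncertainty degree} of a distribution $\mu$ by
\begin{equation}
e(\mu)=\inf\left\{\frac{\deg f}{m}:\ f\mbox{ is a nonzero biform whose order is $\mu$-a.s.\ at least }m\geq1\right\},
\label{eq:edef}
\end{equation}
with $\inf\emptyset=\infty$, and we write $e_k=e(\mu_k)$. Always $e_k\geq1$. In algebraic geometry, an invariant of this type is called a Waldschmidt constant.

We say that $\mu_1,\mu_2$ are in \emph{general position} if, for each $k$, the infimum defining $e_k$ is unchanged when we also require $f({\bf h},\bar{\bf h})\neq0$ $\mu_{k'}$-a.s. Any two distributions are in general position after one of them is rotated by almost any unitary matrix. Indeed, each infimum is approached by a countable family of biforms, and a nonzero biform vanishes on a null subset of the unit sphere, so Fubini's theorem applies.

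\subsection{Main Result}
\begin{theorem}
\label{thm:lin}
For all $M$, $\mu_1$ and $\mu_2$,
\begin{equation}
{\bf D}_{lin}\subseteq\left\{(d_1,d_2)\in\R_+^2:\ d_1+\left(1-\frac1{e_1}\right)d_2\leq1,\ \ \left(1-\frac1{e_2}\right)d_1+d_2\leq1\right\}.
\label{eq:lin}
\end{equation}
If $\mu_1,\mu_2$ are in general position, the following also hold.
\begin{enumerate}
\item For $M=2$, (\ref{eq:lin}) is an equality. In particular, the linear sum DoF are $1+1/(e_1+e_2-1)$.
\item For any $M$, the linear sum DoF exceed $1$ if and only if $e_1$ and $e_2$ are both finite. In that case they are at least $1+1/T$ for every sufficiently large $T$.
\end{enumerate}
\end{theorem}

Thus one exact polynomial equation per user, of any degree, prevents the collapse if the other user's channel avoids it and the coherence time is long enough. Table \ref{tbl:e} evaluates the theorem for $M=2$, where the direction of a channel is a point of the Riemann sphere.

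\begin{table}[hbt]
\begin{center}
\caption{Linear sum DoF for $M=2$ and two users of the same type in general position.}\label{tbl:e}
\begin{tabular}{|c|c|c|}
\hline
Distribution of the Channel Direction & Uncertainty Degree & Linear Sum DoF\\
\hline
One point (perfect CSIT) & $1$ & $2$\\
\hline
No atoms, on a circle (e.g., phase fading) & $2$ & $4/3$\\
\hline
No atoms, on an irreducible curve of bidegree $(D,D)$ & $2D$ & $4D/(4D-1)$\\
\hline
$J$ generic points & between $\lfloor\sqrt J\rfloor$ and $\sqrt{2J}$ & $1+\Theta(J^{-1/2})$\\
\hline
With a density & $\infty$ & $1$\\
\hline
\end{tabular}
\end{center}
\end{table}

{\it Remark 1:} For the curve of an irreducible biform $p$, a biform not divisible by $p$ vanishes at only finitely many points of the curve. Hence any $f$ in (\ref{eq:edef}) is divisible by $p^m$, and $e=\deg p$. Phase fading is the case $p=a_{k2}^2h_1g_1-a_{k1}^2h_2g_2$. Any three points lie on a circle, which accounts for the three-state result of \cite{GJW}.

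{\it Remark 2:} For $J$ points, a nonzero biform of bidegree $(D,D)$ and order at least $m$ exists whenever $(D+1)^2>Jm(m+1)/2$. Letting $m\to\infty$ gives $e\leq\sqrt{2J}$.

For the lower bound, let $l=\lfloor\sqrt J\rfloor$. A biform with order at least $m$ on an $l\times l$ grid in $\mathbb{P}^1\times\mathbb{P}^1$ has degree at least $ml$. This is the Schwartz--Zippel lemma with multiplicities \cite{DKSS}: the orders of a nonzero bivariate polynomial on such a grid sum to at most $l$ times its degree. For a given bidegree and order, the existence of a biform is a Zariski-closed condition on the $J$ points, and points of the form $({\bf h},\bar{\bf h})$ are Zariski dense. So $e\geq l$ for almost every choice of states.

The best linear gain in the compound setting therefore decays as $J^{-1/2}$, whereas that of the scheme in \cite{WSK} decays as $J^{-1}$. The Diophantine schemes of \cite{GJW,Maddah-Ali} reach $4/3$ for every $J\geq2$, so the restriction to linear schemes in Theorem \ref{thm:lin} cannot be dropped in general.

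\subsection{Proof of the Outer Bound}
The induction in the next lemma follows that of \cite{DKSS}.

\begin{lemma}
\label{lem:order}
Let $F$ be a nonzero polynomial of total degree $\delta$ in $({\bf h}_t,{\bf g}_t)_{t=1}^b$ that is a biform in each pair. Let ${\bf h}_1,\ldots,{\bf h}_b$ be independent with distribution $\mu$. With positive probability, $F$ vanishes at $({\bf h}_t,\bar{\bf h}_t)_{t=1}^b$ to order at most $\delta/e(\mu)$.
\end{lemma}
\begin{IEEEproof}
Write $e=e(\mu)$. For $b=1$, the claim follows from (\ref{eq:edef}). For $b>1$, let $\delta_b$ be the degree of $F$ in the last pair. Expand $F$ in monomials of that pair, and pick a nonzero coefficient $F_0$. It has degree $\delta-\delta_b$.

By induction, with positive probability the point $x$ formed by the first $b-1$ pairs satisfies $\partial F_0(x)\neq0$ for some partial derivative $\partial$ of order at most $(\delta-\delta_b)/e$. For each such $x$, the polynomial $\partial F(x,\cdot)$ is a nonzero biform of degree $\delta_b$. With positive probability its order at ${\bf h}_b$ is at most $\delta_b/e$. In that event, some derivative of $F$ of order at most $\delta/e$ is nonzero.
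\end{IEEEproof}

Consider a linear scheme. A receiver whose channels are ${\bf h}=({\bf h}_1,\ldots,{\bf h}_b)$ sees the signal of user 2 as $A({\bf h}){\bf u}_2$. Here $A$ is a complex $bT\times n_2$ matrix, each row of which is linear in one ${\bf h}_t$. Let $\bar A$ be obtained by conjugating the coefficients of $A$, and set
\begin{equation}
B({\bf h},{\bf g})=\begin{bmatrix}A({\bf h})\\ \bar A({\bf g})\end{bmatrix}.
\end{equation}
The real rank of ${\bf u}_2\mapsto A({\bf h}){\bf u}_2$ equals the complex rank of $B({\bf h},\bar{\bf h})$.

Since receiver 2 recovers ${\bf u}_2$, some $n_2\times n_2$ minor $F$ of $B$ is a nonzero polynomial. It has degree $n_2$ and is a biform in each pair. A determinant vanishes to order at least $c$ wherever its matrix has corank $c$. By Lemma \ref{lem:order}, the interference at receiver 1 therefore has real rank at least $n_2-n_2/e_1$ with positive probability. Receiver 1 must a.s.\ recover $n_1$ further real symbols, so
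\begin{equation}
n_1+(1-1/e_1)\,n_2\leq2bT.
\end{equation}
This and its symmetric counterpart give (\ref{eq:lin}).

If $e_1$ or $e_2$ is infinite, the right side of (\ref{eq:lin}) is ${\bf D}_{TD}$, and both remaining claims hold. From now on, we assume that $e_1$ and $e_2$ are finite.

\subsection{Proof of Achievability}
\subsubsection{Two Antennas}
We convert a biform into a code by means of a determinantal representation. The construction from a line bundle with no sections is classical for plane curves; see \cite{Beauville}.

\begin{lemma}
\label{lem:det}
Let $M=2$, and let $f$ be a nonzero biform of degree $n\geq1$. There is an $n\times n$ matrix $\Phi({\bf h},{\bf g})$, each row of which is linear in ${\bf h}$ or linear in ${\bf g}$, such that for all nonzero ${\bf h},{\bf g}$ the corank of $\Phi({\bf h},{\bf g})$ equals the order of vanishing of $f$ at $({\bf h},{\bf g})$.
\end{lemma}
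\begin{IEEEproof}
The irreducible factors of $f$ are biforms. Orders add under products, and coranks add for block diagonal matrices. We may therefore assume that $f$ is irreducible, of bidegree $(\alpha,\beta)$. If $\alpha$ or $\beta$ is zero, then $f$ is linear and we take $\Phi=f$.

Otherwise, let $\Gamma$ be the normalization of the curve $f=0$ in $\mathbb{P}^1\times\mathbb{P}^1$, and let $\gamma$ be its genus. Let $\mathcal{O}_1$ and $\mathcal{O}_2$ be the pullbacks to $\Gamma$ of $\mathcal{O}(1)$ from the two factors. They have degrees $\beta$ and $\alpha$, respectively. Choose a line bundle $\mathcal{L}$ of degree $\gamma-1$ with no nonzero sections. One exists because the effective classes of that degree form a proper subset of all classes. By the Riemann--Roch theorem, $H^1(\mathcal{L})=0$, and hence
\begin{equation}
\dim H^0(\mathcal{L}(\Delta))=\deg\Delta\qquad\mbox{for every effective divisor }\Delta.
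\label{eq:RR}
\end{equation}

Let $\xi$ and $\eta$ be the homogeneous coordinates on the two factors. The linear forms $\ell=h_2\xi_1-h_1\xi_2$ and $\ell'=g_2\eta_1-g_1\eta_2$ define nonzero sections of $\mathcal{O}_1$ and $\mathcal{O}_2$. Consider the map
\begin{equation}
H^0(\mathcal{L}\otimes\mathcal{O}_2)\oplus H^0(\mathcal{L}\otimes\mathcal{O}_1)\longrightarrow H^0(\mathcal{L}\otimes\mathcal{O}_1\otimes\mathcal{O}_2),\qquad(x,y)\mapsto\ell x+\ell'y.
\end{equation}
By (\ref{eq:RR}), the three spaces have dimensions $\alpha$, $\beta$ and $\alpha+\beta$. The matrix of the map is thus square, with $\alpha$ columns linear in ${\bf h}$ and $\beta$ columns linear in ${\bf g}$. Let $\Phi$ be its transpose.

The kernel of the map consists of the pairs $(\ell'r,-\ell r)$, where $r$ is a meromorphic section of $\mathcal{L}$ whose poles are bounded by the zero divisors of both $\ell$ and $\ell'$. It is therefore isomorphic to $H^0(\mathcal{L}(\Delta))$, where $\Delta$ is the pointwise minimum of these two divisors. The degree of $\Delta$ is the sum, over the branches of the curve through $({\bf h},{\bf g})$, of the smaller of the orders of the two local coordinates. This sum is the multiplicity of the curve at that point, and it is zero off the curve. The claim follows from (\ref{eq:RR}).
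\end{IEEEproof}

Let $f$ have degree $n$, have order at least $m$ $\mu_{k'}$-a.s., and be nonzero $\mu_k$-a.s. Take $\Phi$ from Lemma \ref{lem:det}. We encode ${\bf u}\in\C^n$ with one column for each row of $\Phi$.
\begin{itemize}
\item If the corresponding entry of $\Phi{\bf u}$ is $h_1\lambda_1({\bf u})+h_2\lambda_2({\bf u})$, the column is $(\lambda_1({\bf u}),\lambda_2({\bf u}))^{\mathsf T}$.
\item If that entry is $g_1\lambda_1({\bf u})+g_2\lambda_2({\bf u})$, the column is the complex conjugate of this vector.
\end{itemize}
A receiver with channel ${\bf h}$ conjugates the outputs of the second kind and obtains $\Phi({\bf h},\bar{\bf h}){\bf u}$. This is a $(2n,2n-2m)$-code for user $k$.

Now take such biforms with parameters $(\nu_k,m_k)$ in place of $(n,m)$, where the biform with index $k$ vanishes on the channel of user $k$. By general position, the ratio $\tilde e_k=\nu_k/m_k$ can be made arbitrarily close to $e_k$. Give user 1 $m_1$ copies of the code built from the second biform, and give user 2 $m_2$ copies of the code built from the first. Both conditions of Lemma \ref{lem:mix} hold with equality for
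\begin{equation}
T=m_1\nu_2+m_2\nu_1-m_1m_2,
\end{equation}
and the resulting linear scheme achieves
\begin{equation}
(d_1,d_2)=\left(\frac{m_1\nu_2}{T},\ \frac{m_2\nu_1}{T}\right)=\left(\frac{\tilde e_2}{\tilde e_1+\tilde e_2-1},\ \frac{\tilde e_1}{\tilde e_1+\tilde e_2-1}\right).
\end{equation}
As $\tilde e_k\to e_k$, this point tends to the corner of (\ref{eq:lin}) at which both constraints are active. Time division with $(1,0)$ and $(0,1)$ gives the rest of the region, which proves claim 1.

\subsubsection{Any Number of Antennas}
By Fubini's theorem, there is a beamforming vector whose gain is a.s.\ nonzero for both users. After a change of basis at the transmitter, we may thus assume that $h_1\neq0$ a.s.\ under both distributions. Write $h_l/h_1=x_l+\ii y_l$ for $l=2,\ldots,M$.

By general position, there is a biform $f$ that vanishes $\mu_{k'}$-a.s.\ and is nonzero $\mu_k$-a.s. The function $q=|f({\bf h}/h_1,\bar{\bf h}/\bar h_1)|^2$ is a real polynomial in the variables $x_l,y_l$. By Valiant's theorem \cite{Valiant}, every polynomial over a field is the determinant of a square matrix whose entries are affine functions over that field. Hence, for some $n$ and some real $n\times n$ matrices,
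\begin{equation}
q=\det\Lambda,\qquad\Lambda=\Lambda_1+\sum_{l=2}^M\left(x_l\Lambda_l+y_l\Lambda_l'\right).
\end{equation}

For ${\bf u},{\bf v}\in\R^n$, let the $n$ symbols on antenna 1 be ${\bf v}+\ii\Lambda_1{\bf u}$, and let those on antenna $l\geq2$ be $(\Lambda_l'+\ii\Lambda_l){\bf u}$. Divide the noiseless output by $h_1$. Its imaginary part is $\Lambda{\bf u}$, and its real part is ${\bf v}$ plus a linear function of ${\bf u}$. The real rank is therefore $n+\mbox{rank}\,\Lambda$, so this is a $(2n,2n-1)$-code for user $k$.

Let $n'$ and $n''$ be the sizes obtained for the two users, and give each user two copies of its code. Lemma \ref{lem:mix} applies to $T_0=2n'+2n''-1$ slots and delivers $2T_0+2$ real symbols. For $T\geq T_0$, use each remaining slot of the block for one complex symbol of user 1. The sum DoF are $1+1/T$, which proves claim 2.

\section{Summary}
\label{sec:sum}
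We have shown that continuous channel uncertainty need not collapse the DoF of a network without CSIT. With known magnitudes and uniformly random phases, the 2-user MISO broadcast and interference channels have at least $5/4$ DoF for every coherence time, unless the users' magnitudes are proportional. Their DoF region is characterized exactly when the coherence time is a multiple of three. For arbitrary fading distributions in general position, the uncertainty degree gives the linear DoF region with two transmit antennas, and it decides whether linear schemes avoid the collapse with any number of antennas. Three problems remain open: the sum DoF under phase fading at the other coherence times, the optimality of linear schemes on curves other than circles, and networks with more than two users.

\end{document}
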